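\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\fin}{\ \vrule height4pt width3pt depth2pt\medskip}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\AR}[1]{({\rm AR}_{#1})}
\newcommand{\wh}{\widehat}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}

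\begin{document}

\title{A characterization of the strong uniform\\ Artin-Rees property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines the pairs of modules for which the Artin-Rees
equality holds with one exponent for all ideals. The main result is:

\begin{mainthm}\label{T1}
Let $A$ be a noetherian ring which is local or $J$-$2$ (for instance,
excellent), and let $N\subseteq M$ be finitely generated $A$-modules.
Given a maximal ideal $\fm$, denote $\fm$-adic completion by a hat, and
let $L$ be the largest submodule of $\wh M$ with $\wh N\subseteq L$ and
$\dim(L/\wh N)\leq 1$. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] There is an $s\geq 1$ such that
$I^{n}M\cap N=I^{n-s}(I^{s}M\cap N)$ for all $n\geq s$ and all ideals
$I$ of $A$.
\item[$(ii)$] There is one $n\geq 1$ such that
$I^{n+1}M\cap N=I(I^{n}M\cap N)$ for all ideals $I$ of $A$.
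\item[$(iii)$] For each $\fm$ there is a $c\geq 1$ such that
$I^{n}\wh M\cap \wh N=I^{n}L\cap \wh N$ for all $n\geq c$ and all ideals
$I$ of $\wh A$.
\item[$(iv)$] For each $\fm$ and each admissible $\wh A$-module $Y$,
every homomorphism $\wh N\to Y$ which extends to $L$ extends to $\wh M$.
\end{itemize}
They are implied by the next condition, and are equivalent to it if no
$\wh M$ has an associated prime of dimension one:
\begin{itemize}
\item[$(v)$] For each $\fm$, the image $\overline N$ of $\wh N$ in
$\wh M/{\rm H}^{0}_{\fm}(\wh M)$ lies in a direct summand $M'$ with
$\dim(M'/\overline N)\leq 1$.
\end{itemize}
\end{mainthm}

Here a finitely generated module is called {\em admissible} if its
largest submodule of dimension at most one is zero, or is the canonical
module of a finite birational extension of a one dimensional
Cohen-Macaulay quotient of $\wh A$ (Definition \ref{adm}). The proof
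gives an explicit value of $s$ depending only on the modules $M$ and
$M/N$. Neither the hypothesis on $A$ nor the hypothesis preceding $(v)$
can be omitted (Remark \ref{ehrem} and Example \ref{nonsplit}).

Planas-Vilanova \cite[Theorem 1]{pv} proved $(i)$ over $J$-$2$ rings when
$\dim(M/N)\leq 1$. In that case $L=\wh M$ and $(iii)$--$(v)$ are trivial.
Theorem \ref{T1} replaces his hypothesis by a necessary and sufficient
condition, valid in every dimension.

Let us fix the terminology and review earlier work. A pair $(N,M)$
satisfying $(i)$ is said to have the {\em strong uniform Artin-Rees
property}. We write $s(N,M)$ for the least possible $s$, and
$s(N,M)=\infty$ if there is none. Uniformity questions of this kind go
back to Eisenbud and Hochster \cite{eh}. The equality in $(i)$ holds
uniformly for the maximal ideals of an excellent ring (Duncan and
O'Carroll \cite{do}) and for the principal ideals of any noetherian ring
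(O'Carroll \cite{oc}). Giral and Planas-Vilanova \cite{gp} treat ideals
with principal reductions. Huneke \cite{hu} established the weaker
inclusion $I^{n}M\cap N\subseteq I^{n-s}N$, for all pairs and uniformly
in $I$, over large classes of rings. His conjecture that it holds over
all excellent rings of finite dimension has been proved by Ma, McDonald,
R.G. and Schwede \cite{mmrs}.

The strong property is more delicate. Wang \cite{wa} showed that it fails
for the ideal generated by a regular parameter of a three dimensional
regular local ring. Striuli \cite{st} gave a simpler proof of the theorem
of Planas-Vilanova for local rings, and showed that the property fails
for the ideal $(z)$ in $k[x,y,z]/(z^{2})$ and in $k[x,y,z]/(xz)$. See
\cite{gip} for a recent account. We know of no earlier necessary
condition for general pairs. For ideals our criterion becomes completely
explicit, and accounts for all these examples:

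\begin{mainthm}\label{T2}
Let $A$ be a noetherian ring which is local or $J$-$2$, and let $\fb$ be
an ideal. Then $s(\fb,A)<\infty$ if and only if, for each maximal ideal
$\fm$, either $\dim(A/\fb)_{\fm}\leq 1$ or $\fb_{\fm}$ has finite length.
\end{mainthm}

Another consequence concerns an affine domain of dimension at least two.
If $M$ and $M/N$ are torsion-free over it, then $s(N,M)<\infty$ only when
$N$ is a direct summand of $M$ (Corollary \ref{tf}).

The examples of Wang and Striuli use three-generated ideals $I$.
Planas-Vilanova \cite[Remark 3.4]{pv} asked whether the relation types
${\rm rt}(I;P)$ of the two-generated ideals, with respect to a fixed
finitely generated module $P$, are bounded. This would imply the strong
uniform property for such ideals, a weaker form of which is proved in
\cite{gp} under additional hypotheses. The answer is negative:

\begin{mainthm}\label{T3}
Let $k$ be a field, $A=k[x,y,z]$, $N=(z^{2})$ and
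$I_{n}=(y^{n+1},xy^{n}+x^{n}z)$, $n\geq 2$. Then
$I_{n}^{n}\cap N\neq I_{n}(I_{n}^{n-1}\cap N)$. In particular,
${\rm rt}(I_{n};A/N)\geq n$.
\end{mainthm}

Section \ref{prel} contains notation and the passage to completions. In
Section \ref{one} we bound $s(N,M)$ when $\dim(M/N)\leq 1$, in a form
suited to varying $\fm$. Section \ref{key} is the core of the paper.
Starting from an ideal $J$, it builds an ideal $I$ whose $n$-th power
contains an isolated copy of $J$ that lower powers do not see. Section
\ref{dual} prepares the step from ideals to homomorphisms, by Matlis
duality. Theorem \ref{T1} is proved for complete rings in Section
\ref{complete}, and Section \ref{final} concludes all the proofs.

Rings are commutative and noetherian. Modules are finitely generated,
except for injective hulls, Matlis duals, and modules of fractions and
their quotients. The dimension of a prime $\fp$ is $\dim A/\fp$. Every
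element is regarded as regular on the zero module. We refer to \cite{ma}
for standard facts.

\section{Preliminaries}\label{prel}

For $n\geq 1$, we say that $(N,M)$ satisfies $\AR{n}$ if
$I^{n+1}M\cap N=I(I^{n}M\cap N)$ for every ideal $I$. Thus
$s(N,M)\leq s$ if and only if $\AR{n}$ holds for all $n\geq s$. The
approximation argument in the next proof is that of \cite[Section 2]{st}.

\begin{lemma}\label{compl}
The pair $(N,M)$ satisfies $\AR{n}$ if and only if $(\wh N,\wh M)$
satisfies it over $\wh A$ for every maximal ideal $\fm$. In particular,
$s(N,M)=\sup_{\fm}s(\wh N,\wh M)$.
\end{lemma}

\pf Sufficiency follows from the faithful flatness of the maps
$A_{\fm}\to\wh A$. Conversely, assume $\AR{n}$. The ideals of $\wh A$
primary to the maximal ideal are extended from $A$, so by flatness the
required equality holds for them. We may therefore suppose that $(A,\fm)$
is local and that the equality is known for $\fm$-primary ideals. Let $I$
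be a proper ideal and $I_{j}=I+\fm^{j}$. The Artin-Rees lemma for
$N/(I^{n}M\cap N)\subseteq M/I^{n}M$ gives a $b$ with
$I_{j}^{n}M\cap N\subseteq (I^{n}M\cap N)+\fm^{j-b}N$ for all $j>b$. Hence
\[
I^{n+1}M\cap N\subseteq I_{j}(I_{j}^{n}M\cap N)\subseteq
I(I^{n}M\cap N)+\fm^{j-b}N ,
\]
and Krull's intersection theorem applies. \fin

\begin{notations}{\rm
Let $(A,\fm,k)$ be local and let $P$ be an $A$-module. Denote by
$H(P)={\rm H}^{0}_{\fm}(P)$ its largest submodule of finite length, and
by $D(P)$ its largest submodule of dimension at most one. Both functors
are left exact. We have $D(P)=0$ exactly when all associated primes of
$P$ have dimension at least two, and $D(P/D(P))=0$. The module
$C(P)=D(P)/H(P)$ is zero or Cohen-Macaulay of dimension one. Its
multiplicity is
\[
\varepsilon(P)=\sum_{\dim A/\fp=1}\length(D(P)_{\fp})\,e(A/\fp).
\]
The function $\varepsilon$ is subadditive on short exact sequences, and
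additive on those of modules of dimension at most one. Let $h(P)$ be the
least $h\geq 0$ with $\fm^{h}P\cap H(P)=0$, and put
\[
\delta(P)=\varepsilon(P)+\length H(P),\qquad
c(P)=\max\{1,h(P),\varepsilon(P)\}.
\]
}\end{notations}

\begin{definition}{\rm
Let $C$ be zero or Cohen-Macaulay of dimension one. An $\fm$-primary
ideal $J$ is {\em stable on} $C$ if $J^{2}C=gJC$ for some $g\in J$. Such
a $g$ is $C$-regular, because $C/gC$ has finite length.
}\end{definition}

When $A$ is complete, $E$ denotes the injective hull of $k$ and
$(-)^{\vee}=\Hom_{A}(-,E)$.

\begin{definition}\label{adm}{\rm
Let $B$ be a one dimensional Cohen-Macaulay quotient of the local ring
$A$, with total quotient ring $K$. A {\em finite birational extension} of
$B$ is a ring $B\subseteq B'\subseteq K$ which is a finite $B$-module.
Suppose that $A$ is complete. The module $K/B'={\rm H}^{1}_{\fm}(B')$ is
artinian and is divisible by the regular elements of $B$. So the
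canonical module $\omega_{B'}=(K/B')^{\vee}$ is a finitely generated
Cohen-Macaulay $B$-module of dimension one. An $A$-module $Y$ is
{\em admissible} if $D(Y)=0$ or $D(Y)\cong\omega_{B'}$ for some such $B$
and $B'$. In both cases $H(Y)=0$.
}\end{definition}

We use prime avoidance in Davis' form: if the ideal $aA+\fb$ is contained
in none of finitely many primes, then some element of $a+\fb$ lies in
none of them. We also need the following standard fact.

\begin{lemma}\label{embed}
Let $A$ be complete local and let $P\neq 0$ satisfy $D(P)=0$. Then $P$
embeds in a finitely generated module $P'$ of depth at least two.
\end{lemma}

\pf By primary decomposition we may assume $\Ass P=\{\fp\}$. By Cohen's
theorem, $A/\Ann P$ is a quotient of a Gorenstein local ring $S$ with
$\dim S=\dim A/\fp\geq 2$. Then $P'=\Hom_{S}(\Hom_{S}(P,S),S)$ is an
$A/\Ann P$-module, and it has depth at least two because it is an
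$S$-dual. The natural map $P\to P'$ is bijective at the minimal prime of
$S$ corresponding to $\fp$. Hence it is injective. \fin

\section{A bound for quotients of dimension one}\label{one}

The first lemma is a version for modules of the classical stability of
high powers of ideals in dimension one. We use the following facts from
Lipman \cite[Section 1]{li}. If $B$ is a one dimensional Cohen-Macaulay
local ring with total quotient ring $K$, and $I$ is an ideal containing a
regular element, then $B'=\bigcup_{n}(I^{n}:_{K}I^{n})$ is a finite
birational extension of $B$, it equals $I^{n}:_{K}I^{n}$ for large $n$,
and $IB'=xB'$ for a regular element $x\in B'$.

\begin{lemma}\label{stable}
Let $(A,\fm,k)$ be local, let $C$ be a one dimensional Cohen-Macaulay
module of multiplicity $e$, and put $B=A/\Ann C$. Let $I$ be a proper
ideal containing a $C$-regular element.
\begin{itemize}
\item[$(1)$] There is a finite birational extension $B'$ of $B$ such
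that, for each $n\geq e$, some $C$-regular $g\in I^{n}$ satisfies
$I^{n}B'=gB'$ and $I^{n}C=gB'C$ inside $C\otimes_{B}K$.
\item[$(2)$] If $k$ is infinite, some $C$-regular $g\in I$ satisfies
$I^{e}C=gI^{e-1}C$.
\end{itemize}
\end{lemma}

\pf The ring $B$ has the same associated primes as $C$. Take $B'$ and $x$
as above for the ideal $IB$, and put $U=x^{-1}IB\subseteq B'$. Then
$UB'=B'$, and $U^{n}=B'$ for large $n$.

Let $V\neq 0$ be a finite $B'/\fm B'$-module, generated by a $k$-subspace
$V_{0}$. We claim that
\begin{equation}\label{chain}
U^{n}V_{0}=V\quad\mbox{for all } n\geq \dim_{k}V-1 .
\end{equation}
This only involves the finite $k$-algebra $B'/\fm B'$ and the image
$\overline U$ of $U$ in it, so we may extend scalars to an infinite
field. The subspace $\overline U$ lies in none of the finitely many
maximal ideals, hence contains a unit. Dividing by it, we may assume
$1\in\overline U$. The subspaces $\overline U^{n}V_{0}$ then increase from
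$V_{0}\neq 0$ to $V$, and are constant as soon as two consecutive ones
agree. This proves (\ref{chain}).

The $A$-module $C'=B'C$ is Cohen-Macaulay of dimension one and
multiplicity $e$, so $\dim_{k}C'/\fm C'\leq e$. By (\ref{chain}) and
Nakayama's lemma, $I^{n}C=x^{n}C'$ for $n\geq e-1$. Let $\mathfrak r$ be
the Jacobson radical of $B'$. As $C'$ is a faithful $B'$-module,
$\dim_{k}B'/\mathfrak r\leq\dim_{k}C'/\mathfrak rC'\leq e$. By
(\ref{chain}) with $V=B'/\mathfrak r$ and $V_{0}=k$, for $n\geq e$ the
module $U^{n}$ contains a unit $v$ of $B'$. A lift $g\in I^{n}$ of
$x^{n}v$ satisfies $(1)$. If $k$ is infinite, then $U$ itself contains a
unit $v$, and a lift $g\in I$ of $xv$ satisfies $(2)$. \fin

The finiteness in the next result is the local case of the theorem of
Planas-Vilanova. The proof follows the ideas of \cite[Section 6]{pv} and
\cite[Section 2]{st}. We include it because we need this particular
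bound.

\begin{proposition}\label{dimone}
Let $A$ be local and $N\subseteq L$ with $\dim(L/N)\leq 1$. Then
$s(N,L)\leq\max\{1,\delta(L/N)\}$.
\end{proposition}

\pf Fix a proper ideal $I$. Passing to $A[t]_{\fm[t]}$, which preserves
$\delta(L/N)$, we may assume that $k$ is infinite. Write
$T={\rm H}^{0}_{I}(L/N)=N'/N$, $C=L/N'$ and $e=\varepsilon(C)$. We first
show that
\begin{equation}\label{sat}
I^{n+1}L\cap N'=I(I^{n}L\cap N')\quad\mbox{for all } n\geq e .
\end{equation}
This is clear if $C=0$. Otherwise $I$ contains a $C$-regular element, so
$C$ is Cohen-Macaulay of dimension one. With $g$ as in Lemma
\ref{stable}$(2)$ we have $I^{n}L=gI^{n-1}L+(I^{n}L\cap N')$. Hence
$I^{n+1}L=gI^{n}L+I(I^{n}L\cap N')$. Since
$gI^{n}L\cap N'=g(I^{n}L\cap N')$, intersecting with $N'$ gives
(\ref{sat}).

Each prime $\fp$ of dimension one in the support of $T$ contains $I$ and
satisfies $\length T_{\fp}\leq\varepsilon(T)$. So
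$I^{\varepsilon(T)}T\subseteq H(L/N)$, and $I^{u}T=0$ for
$u=\varepsilon(T)+\length H(L/N)$. For $n\geq e+u=\delta(L/N)$ we get
$I^{n}L\cap N'=I^{n-e}(I^{e}L\cap N')\subseteq N$. In this range we may
therefore replace $N'$ by $N$ in (\ref{sat}). \fin

\begin{example}{\rm
The bound is attained. Let $A=k[[x,y]]$ and $N=x^{e}(x,y^{l})$, with
$e\geq 1$ and $l\geq 0$. Then $\delta(A/N)=e+l$. The element
$x^{e}y^{l}$ lies in $\fm^{e+l}\cap N$ and not in $\fm N$, so
$s(N,A)=e+l$.
}\end{example}

\section{One Artin-Rees equality controls all stable ideals}\label{key}

The ideals $(x^{n},y^{n},x^{n-1}y)$, used in \cite{wa} and
\cite[Section 4]{pv}, have the feature that two products of generators
first coincide in degree $n$. We shall arrange that $r$ products first
coincide in degree $n$, that they carry the $r$ generators of a given
ideal as coefficients, and that all other products stay far apart. The
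last property is exploited through the following lemma.

\begin{lemma}\label{separ}
Let $x,y$ be a regular sequence on a module $P'$ and let $\fa=(x,y)$. Let
$\nu_{1},\dots,\nu_{m}$ be monomials in $x^{\ell},y^{\ell}$ with distinct
exponents and the same degree $d$ in $x,y$. If $p_{i}\in P'$,
$j\leq\ell$ and $\sum\nu_{i}p_{i}\in\fa^{d+j}P'$, then
$p_{i}\in\fa^{j}P'$ for all $i$.
\end{lemma}

\pf Suppose that all $p_{i}$ lie in $\fa^{u}P'$, where $0\leq u<j$. Write
$p_{i}=F_{i}(x,y)$ with forms $F_{i}\in P'[X,Y]$ of degree $u$. The form
$\sum\nu_{i}(X,Y)F_{i}$ has degree $d+u$, and its value lies in
$\fa^{d+u+1}P'$. A regular sequence is quasi-regular
\cite[Theorem 16.2]{ma}, so all coefficients of this form lie in
$\fa P'$. As $u<\ell$, no monomial occurs in two different summands.
Hence every $F_{i}$ has its coefficients in $\fa P'$, and
$p_{i}\in\fa^{u+1}P'$. The lemma follows by induction. \fin

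\begin{proposition}\label{constr}
Let $A$ be complete local and let $L\subsetneq M$ be modules with
$H(M)=0$ and $D(M/L)=0$. Let $J$ be an $\fm$-primary ideal which is
stable on $D=D(M)=D(L)$. For every $n\geq 2$ there are an ideal $I$ and
an element $a\in A$ such that $aJ\subseteq I^{n}$ and, for all $w\in L$,
\[
aw\in I(I^{n-1}M\cap L)\quad\Longrightarrow\quad w\in JL .
\]
\end{proposition}

\pf {\em Step 1: choice of elements.} Put $P=M/L\oplus M/D$ and
$\fd=\fm\cap\Ann D$. Then $D(P)=0$ and $\dim A/\fd\leq 1$. Take $g\in J$
with $J^{2}D=gJD$, and generators $f_{1},\dots,f_{r}$ of $J$. The ideal
$\fd J$ lies in no associated prime of $P$. Adding elements of $\fd J$ to
$g$ and to the $f_{i}$, which preserves their defining properties, we may
assume that they are all $P$-regular.

Take $P\subseteq P'$ as in Lemma \ref{embed}, and $x\in\fm$ regular on
$P'\oplus D$. The ideal $xA+\fd$ is $\fm$-primary and $P'/xP'$ has
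positive depth, so some $z\in\fd$ is regular on $P'/xP'$. Put $y=x+z$ and
$\fa=(x,y)$. Thus $x,y$ is a regular sequence on $P'$, while $x$ and $y$
induce the same injective endomorphism of $D$.

By the Artin-Rees lemma there is a $b\geq 1$ such that
$\fa^{b}\subseteq J^{n}$ and, for all $j\geq b$,
\begin{equation}\label{ar}
\fa^{j}M\cap L\subseteq\fa^{j-b}L,\qquad
\fa^{j}M\cap D\subseteq\fa^{j-b}D,\qquad
\fa^{j}P'\cap\phi P\subseteq\fa^{j-b}\phi P ,
\end{equation}
where $\phi$ runs over the products of at most $n$ factors from
$\{g,f_{1},\dots,f_{r}\}$. These products are $P$-regular, so
\begin{equation}\label{cancel}
p\in P,\quad \phi p\in\fa^{j}P'\quad\Longrightarrow\quad p\in\fa^{j-b}P .
\end{equation}

{\em Step 2: the ideal $I$.} Put $\ell=4b$, $q=n^{2}+1$, $t=(n-1)q^{r}$
and $d=2\ell t$. For $|j|\leq t$ let
$\mu(j)=x^{\ell(t+j)}y^{\ell(t-j)}$, a monomial of degree $d$. Define
\[
\xi_{i}=g\,\mu(q^{i}),\qquad \eta_{i}=f_{i}\,\mu(-(n-1)q^{i})\qquad
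(1\leq i\leq r),
\]
\[
I=(\xi_{1},\dots,\xi_{r},\eta_{1},\dots,\eta_{r}),\qquad
a=g^{n-1}\mu(0)^{n}.
\]
Then $I\subseteq\fa^{d}$ and $\xi_{i}^{n-1}\eta_{i}=af_{i}$. In
particular $aJ\subseteq I^{n}$.

For $\gamma=(\alpha,\beta)\in\mathbb N^{r}\times\mathbb N^{r}$ set
$|\gamma|=\sum(\alpha_{i}+\beta_{i})$ and
$\sigma(\gamma)=\sum(\alpha_{i}-(n-1)\beta_{i})q^{i}$. Then
$\prod\xi_{i}^{\alpha_{i}}\eta_{i}^{\beta_{i}}=\nu_{\gamma}\phi_{\gamma}$,
where
\[
\nu_{\gamma}=x^{\ell(|\gamma|t+\sigma(\gamma))}
y^{\ell(|\gamma|t-\sigma(\gamma))},\qquad
\phi_{\gamma}=\prod g^{\alpha_{i}}f_{i}^{\beta_{i}}\in J^{|\gamma|}.
\]
Suppose that $\gamma\neq\gamma'$, $|\gamma|=|\gamma'|\leq n$ and
$\sigma(\gamma)=\sigma(\gamma')$. The integers
$\lambda_{i}=(\alpha_{i}-\alpha'_{i})-(n-1)(\beta_{i}-\beta'_{i})$ satisfy
$|\lambda_{i}|\leq n^{2}<q$ and $\sum\lambda_{i}q^{i}=0$, so they all
vanish. It follows that $\beta\neq\beta'$ and, since
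$|\gamma|=|\gamma'|$, that $\sum(\beta_{i}-\beta'_{i})=0$. Hence
$\beta_{i}>\beta'_{i}$ for some $i$, and then $\alpha_{i}\geq n-1$. So
$|\gamma|=n$ and $\gamma$ is the exponent of $\xi_{i}^{n-1}\eta_{i}$.

We draw two conclusions. First, the monomials $\nu_{\gamma}$ with
$|\gamma|=n-1$ have distinct exponents. Second, let $\Gamma$ consist of
the $\gamma$ with $|\gamma|=n$ other than the exponents of the
$\xi_{i}^{n-1}\eta_{i}$. Then $\mu(0)^{n}$ and the $\nu_{\gamma}$,
$\gamma\in\Gamma$, have distinct exponents, and
\begin{equation}\label{power}
I^{n}=aJ+(\nu_{\gamma}\phi_{\gamma}\mid\gamma\in\Gamma).
\end{equation}

{\em Step 3: degree $n-1$.} Let
$\sum_{|\gamma|=n-1}\nu_{\gamma}\phi_{\gamma}m_{\gamma}\in L$, with
$m_{\gamma}\in M$. This sum vanishes in $M/L\subseteq P'$. By Lemma
\ref{separ} with $j=4b$, and by (\ref{cancel}), each $m_{\gamma}$ lies in
$L+\fa^{3b}M$. Thus
$I^{n-1}M\cap L\subseteq I^{n-1}L+\fa^{(n-1)d+3b}M$, and
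\begin{equation}\label{lower}
I(I^{n-1}M\cap L)\subseteq I^{n}L+\fa^{nd+3b}M .
\end{equation}

{\em Step 4: degree $n$.} Let $w\in L$ with $aw\in I(I^{n-1}M\cap L)$. By
(\ref{power}) and (\ref{lower}) there are $w'\in JL$ and
$w_{\gamma}\in L$ such that
\[
\mu(0)^{n}g^{n-1}(w-w')+\sum_{\gamma\in\Gamma}
\nu_{\gamma}\phi_{\gamma}w_{\gamma}\in\fa^{nd+3b}M .
\]
Apply Lemma \ref{separ} with $j=3b$, and (\ref{cancel}), to the image of
this element in $M/D\subseteq P'$. We obtain $u,u_{\gamma}\in D$ such
that $w-w'-u$ and all $w_{\gamma}-u_{\gamma}$ lie in $\fa^{2b}M$. Hence,
by (\ref{ar}),
\[
\mu(0)^{n}g^{n-1}u+\sum_{\gamma\in\Gamma}
\nu_{\gamma}\phi_{\gamma}u_{\gamma}\in\fa^{nd+2b}M\cap D
\subseteq\fa^{nd+b}D=x^{nd+b}D .
\]
On $D$, the monomials $\mu(0)^{n}$ and $\nu_{\gamma}$ all act as the
regular element $x^{nd}$. Cancelling it gives
\[
g^{n-1}u\in J^{n}D+x^{b}D=J^{n}D=g^{n-1}JD .
\]
As $g$ is $D$-regular, $u\in JD\subseteq JL$. Finally,
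$w-w'-u\in\fa^{2b}M\cap L\subseteq\fa^{b}L\subseteq JL$. Therefore
$w\in JL$. \fin

\begin{corollary}\label{pure}
Let $A$ be complete local, $N\subseteq M$ and $L/N=D(M/N)$. Suppose that
$(N,M)$ satisfies $\AR{n}$ for some $n\geq 1$. Let $\varphi:L\to Y$ be a
homomorphism with $H(Y)=0$, and let $J$ be an $\fm$-primary ideal which
is stable on $D(Y)$. Then $\varphi(JM\cap N)\subseteq JY$.
\end{corollary}

\pf We may assume $L\neq M$. Form the pushout
$M_{Y}=(M\oplus Y)/\{(v,-\varphi(v))\mid v\in L\}$. It contains $Y$ with
quotient $M/L$, so $D(M_{Y})=D(Y)$ and $H(M_{Y})=0$. Moreover $\varphi$
extends to a map $M\to M_{Y}$. Take $I$ and $a$ from Proposition
\ref{constr}, applied to $Y\subsetneq M_{Y}$ and the integer $n+1$. If
$w\in JM\cap N$, then $aw\in I^{n+1}M\cap N=I(I^{n}M\cap N)$. Hence
$a\varphi(w)\in I(I^{n}M_{Y}\cap Y)$, and $\varphi(w)\in JY$. \fin

\section{Duals of admissible modules are unions of cyclic modules}
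\label{dual}

In this section $A$ is complete local. Corollary \ref{pure} is a weak
form of cyclic purity. The method of deducing splitting from cyclic
purity, by writing a Matlis dual as a union of cyclic modules, is due to
Hochster \cite{ho}. The next lemma is, in dual form, a case of his
results on modules with small cofinite irreducibles. The proposition that
follows adds the control of annihilators which we need.

\begin{lemma}\label{cyc}
If $D(P)=0$, every finitely generated submodule of $P^{\vee}$ is
contained in a cyclic one.
\end{lemma}

\pf We may assume $P\neq 0$. Since an embedding $P\subseteq P'$ makes
$P^{\vee}$ a quotient of $P'^{\vee}$, by Lemma \ref{embed} we may also
assume that $P$ has depth at least two. Given
$\chi_{0},\dots,\chi_{r}\in P^{\vee}$, choose a $P$-regular sequence
$x,y\in\fm$ which kills them, and put $\fa=(x,y)$. The module
$\fa^{r}P/\fa^{r+1}P$ is a direct sum of copies of $P/\fa P$, indexed by
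the monomials $x^{i}y^{r-i}$. So there is a map $\chi:\fa^{r}P\to E$ with
$\chi(x^{i}y^{r-i}p)=\chi_{i}(p)$. Extend it to $P$. Then
$\chi_{i}=x^{i}y^{r-i}\chi$. \fin

\begin{proposition}\label{union}
Let $Y$ be admissible. Every nonzero finitely generated submodule $F$ of
$X=Y^{\vee}$ is contained in a cyclic submodule $A\chi$ whose annihilator
is $\fm$-primary and stable on $D(Y)$.
\end{proposition}

\pf Every nonzero element of $X$ has $\fm$-primary annihilator, so Lemma
\ref{cyc} settles the case $D(Y)=0$. Suppose that
$D(Y)=\omega=(K/B')^{\vee}$, where $B'$ is a finite birational extension
of $B=A/\fd$. With $X_{0}=(Y/\omega)^{\vee}$ we have an exact sequence
\[
0\longrightarrow X_{0}\longrightarrow X
\stackrel{\pi}{\longrightarrow}K/B'\longrightarrow 0 .
\]
Take $x\in\fm$ regular on $B$, so that $K=B_{x}$. Replacing $x$ by a
power, we may assume that $xB'\subseteq B$ and that $\pi(F)$ lies in the
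$A$-submodule generated by the class $[1/x]$.

Take $z\in\fd$ regular on $Y/\omega$. Then $zX_{0}=X_{0}$ and
$zY\cap\omega=z\omega=0$. Let $Z$ be the quotient of $Y/zY$ by its
$x$-power torsion. As $x$ is $\omega$-regular, $\omega$ embeds in $Z$.
Hence the submodule $X_{1}=Z^{\vee}$ of $X$ satisfies
\[
zX_{1}=0,\qquad xX_{1}=X_{1},\qquad \pi(X_{1})=K/B' .
\]

Choose $\alpha_{0}\in X_{1}$ with $\pi(\alpha_{0})=[1/x]$, and put
$F_{0}=(F+A\alpha_{0})\cap X_{0}$. Then $F_{0}$ is finitely generated and
$F\subseteq A\alpha_{0}+F_{0}$. By Lemma \ref{cyc} and $zX_{0}=X_{0}$,
there is a $\theta\in X_{0}$ with $F_{0}\subseteq Az\theta$. Choose $j$
with $x^{j}\theta=0$, and then $\alpha\in X_{1}$ with
$x^{j}\alpha=\alpha_{0}$. The element $\chi=\alpha+\theta$ satisfies
$z\chi=z\theta$ and $x^{j}\chi=\alpha_{0}$. Thus $F\subseteq A\chi$.

Let $J=\Ann\chi$. We claim that $JB=x^{j+1}B'$. Since
$x^{j}\pi(\chi)=[1/x]$, we have $\pi(\chi)=[(1+xv)/x^{j+1}]$ for some
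$v\in B'$. As $1+xv$ is a unit of $B'$, this gives
$JB\subseteq x^{j+1}B'$. For the other inclusion, let $J_{0}$ be the
preimage in $A$ of the ideal $xB'$ of $B$. Then
$x^{j}J_{0}\chi=J_{0}\alpha_{0}\subseteq F_{0}\subseteq Az\chi$. Hence
$x^{j}J_{0}\subseteq J+zA$, and $x^{j+1}B'\subseteq JB$.

If $g\in J$ maps to $x^{j+1}$ in $B$, the claim gives $J^{2}B=gJB$. So
$J$ is stable on the $B$-module $\omega$. \fin

\section{Proof of Theorem 1 in the complete case}\label{complete}

\begin{proposition}\label{local}
Theorem \ref{T1} holds when $A$ is complete local. Moreover, if the
conditions $(i)$--$(iv)$ are satisfied, then $(iii)$ holds with $c=c(M)$,
and
\[
s(N,M)\leq\max\{c(M),\delta(M/N)\}.
\]
\end{proposition}

\pf Write $H=H(M)$, $D=D(M)$ and $C=D/H$. We have $L/N=D(M/N)$ and
$H\subseteq D\subseteq L$. The implication $(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iv)$. Let $Y\neq 0$ be admissible, $X=Y^{\vee}$ and
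$\varphi:L\to Y$. By Matlis duality,
$\Hom(-,Y)=(-\otimes X)^{\vee}$. Under this identification,
$\varphi|_{N}$ is the map $\beta:N\otimes X\to E$ given by
$\beta(w\otimes\chi)=\chi(\varphi(w))$. Since $E$ is injective, it
suffices to show that $\beta$ kills every element $\tau$ of the kernel of
$N\otimes X\to M\otimes X$.

Tensor products commute with directed unions. So $\tau$ comes from the
kernel of $N\otimes F\to M\otimes F$ for some nonzero finitely generated
$F\subseteq X$. By Proposition \ref{union} we may take
$F=A\chi\cong A/J$, with $J$ stable on $D(Y)$. Then $\tau=w\otimes\chi$
with $w\in JM\cap N$. Corollary \ref{pure} gives
$\beta(\tau)\in\chi(JY)=0$.

$(iv)\Rightarrow(iii)$, with $c=c(M)$. Let $n\geq c(M)$. We must show
that $I^{n}M\cap N\subseteq I^{n}L$ for every proper ideal $I$. Since
$I^{n}L=\bigcap_{j}(I+\fm^{j})^{n}L$, we may assume that $I$ is
$\fm$-primary. Put $J=I^{n}$ and let $w\in JM\cap N$. As $JM\cap H=0$, it
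is enough to prove that $w\in JL+H$. Equivalently, we prove that
$\chi(w)=0$ for every $\chi:L\to E$ which vanishes on $JL+H$.

We shall factor $\chi$ as
$L\stackrel{\varphi}{\to}Y\stackrel{\chi'}{\to}E$, with $Y$ admissible
and $\chi'(JY)=0$. By $(iv)$, $\varphi|_{N}$ then extends to $M$, so
$\varphi(w)\in JY$ and $\chi(w)=0$. If $C=0$, take $Y=L/H$.

Otherwise, take $B$, $B'$ and $g$ from Lemma \ref{stable}$(1)$, so that
$JB'=gB'$ and $JC=gB'C$. Extend the map $C\to E$ induced by $\chi$ to
$\widetilde\chi:C\otimes_{B}K\to E$, and define
\[
\lambda:C\longrightarrow\omega_{B'}=(K/B')^{\vee},\qquad
\lambda(u)([\kappa])=\widetilde\chi(g\kappa u).
\]
This is well defined because $\widetilde\chi$ vanishes on $gB'C=JC$. Let
$\rho:\omega_{B'}\to E$ be evaluation at $[1/g]$. Then $\rho\lambda$ is
the map induced by $\chi$ on $C$, and $J\rho=0$ because
$JB\subseteq gB'$. Let $Y$ be the pushout of $C\subseteq L/H$ along
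$\lambda$. The exact sequence $0\to\omega_{B'}\to Y\to L/D\to 0$ shows
that $Y$ is admissible. The maps $\chi$ and $\rho$ glue to the required
$\chi'$.

$(iii)\Rightarrow(i)$. For $n\geq\max\{c,\delta(L/N)\}$, Proposition
\ref{dimone} gives
\[
I^{n+1}M\cap N=I^{n+1}L\cap N=I(I^{n}L\cap N)=I(I^{n}M\cap N).
\]
As $\delta(L/N)=\delta(M/N)$, this also yields the asserted bound.

$(v)\Rightarrow(iv)$. The summand $M'$ lies in $L/H$. A map
$\varphi:L\to Y$ with $Y$ admissible kills $H$. The composition
$M\to M/H\to M'\subseteq L/H\to Y$ then extends $\varphi|_{N}$.

$(iv)\Rightarrow(v)$, when $M$ has no associated prime of dimension one.
In this case $D=H$, so $L/H$ is admissible and the natural map
$N\to L/H$ extends to $M$. The extension kills $H$. It therefore induces
an endomorphism $\psi$ of $M/H$ which has image in $L/H$ and is the
identity on $\overline N$. The commutative ring $R=A[\psi]$ is finite
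over $A$, hence is a product of local rings. Let $\epsilon\in R$ be the
idempotent which equals $1$ exactly in those factors where $\psi$ is a
unit. Then $\epsilon\in\psi R$ and $1-\epsilon\in(1-\psi)R$. So the
direct summand $M'=\epsilon(M/H)$ satisfies
$\overline N\subseteq M'\subseteq L/H$. \fin

\begin{example}\label{nonsplit}{\rm
Condition $(v)$ is not necessary in general. Let $V=k[[t]]$,
$B=k+t^{3}V$, $W=B+kt$ and $B'=B+kt^{2}$. Put $A=B[[z]]$ and
$Q=k[[t,z]]$, and regard $B$-modules as $A$-modules killed by $z$. Let
\[
M=\{(\alpha,\beta,q)\in W\oplus B'\oplus Q\mid\alpha-\beta=q(t,0)\},
\qquad N=\{(\alpha,\alpha,0)\mid\alpha\in B\}.
\]
Then $s(N,M)\leq 2$, but $(v)$ fails.
}\end{example}

\pf Let $I$ be an ideal of $A$ with $IB\neq 0$, and let $g\in IB$ have
least order in $t$. Then $U=g^{-1}IB$ lies between $B$ and $V$. Either
$U$ is one of the rings $B$, $B'$, or it contains an element of order
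one, and then $U^{2}=V$. So for $n\geq 2$ we have $I^{n}B=g^{n}R$ with
$R\in\{B,B',V\}$. In each case $RW\cap RB'=R$, whence
$I^{n}W\cap I^{n}B'=I^{n}B$. This also holds if $IB=0$. Therefore
$I^{n}M\cap N=I^{n}N$ for all $n\geq 2$ and all $I$.

Since $W\cap B'=B$ and $W+B'=V$, we have $M/N\cong Q$. Thus $L=N$ and
$H(M)=0$, and $(v)$ would say that $M\to Q$ has a section. A section
induces a $B$-linear map $V=Q/zQ\to W\oplus B'$. This map is
multiplication by a pair $(\alpha,\beta)$ with $\alpha-\beta=1$. But
$\alpha V\subseteq W$ and $\beta V\subseteq B'$ force
$\alpha,\beta\in tV$, a contradiction. \fin

\section{Final proofs}\label{final}

The $J$-$2$ hypothesis enters only through the next lemma, and only
through the openness of the regular loci of the domains $A/\fp$.

\begin{lemma}\label{bounded}
Let $A$ be $J$-$2$ and let $P$ be an $A$-module. Then $c(\wh P)$ and
$\delta(\wh P)$ are bounded as $\fm$ runs over the maximal ideals of $A$.
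\end{lemma}

\pf We have $H(\wh P)=0$ unless $\fm$ belongs to the finite set $\Ass P$.
So it suffices to bound $\varepsilon(\wh P)$. By subadditivity and a
prime filtration, we may assume that $P=A$ is a domain. Choose $f\neq 0$
with $A_{f}$ regular, and discard the finitely many $\fm$ in
$\Ass(A/fA)$. If $f\notin\fm$, then $\wh A$ is regular and
$\varepsilon(\wh A)\leq 1$. If $f\in\fm$, then $\wh A$ has depth at least
two. All its associated primes then have dimension at least two, so
$\varepsilon(\wh A)=0$. \fin

\noindent{\em Proof of Theorem \ref{T1}}. Clearly $(i)$ implies $(ii)$.
By Lemma \ref{compl}, $(ii)$ passes to every completion, so it implies
$(iii)$ by Proposition \ref{local}. That proposition also gives the
equivalence of $(iii)$ and $(iv)$, and the assertions about $(v)$.
Finally, assume $(iii)$. By Lemma \ref{compl} and Proposition
\ref{local},
\begin{equation}\label{bound}
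s(N,M)\leq\sup_{\fm}\,\max\{c(\wh M),\delta(\wh M/\wh N)\}.
\end{equation}
The right-hand side is finite, trivially if $A$ is local and by Lemma
\ref{bounded} if $A$ is $J$-$2$. \fin

\begin{remark}\label{ehrem}{\rm
Thus $s(N,M)$ is either infinite or bounded by (\ref{bound}), and over a
$J$-$2$ ring it is finite as soon as each $s(N_{\fm},M_{\fm})$ is finite.
The latter fails over arbitrary noetherian rings. Eisenbud and Hochster
\cite{eh} (see also \cite[Example 8.5]{gp}) give a nonzero prime ideal
$\fp$ of a two dimensional noetherian domain $A$ with $s(\fp,A)=\infty$.
For this pair $(iii)$--$(v)$ hold trivially.
}\end{remark}

In the usual geometric situations the completions can be removed from the
criterion.

\begin{corollary}\label{tf}
Let $A$ be an excellent local ring, or a finitely generated algebra over
a field or over $\mathbb Z$. Let $N\subseteq M$, where all associated
primes of $M$ have dimension at least two. Let $L_{0}/N$ be the largest
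submodule of $M/N$ of dimension at most one. Then $s(N,M)<\infty$ if and
only if the inclusion $N\to L_{0}$ extends to a map $M\to L_{0}$. In
particular, if $L_{0}=N$, then $s(N,M)<\infty$ if and only if $N$ is a
direct summand of $M$.
\end{corollary}

\pf For these rings, if $\fp\subseteq\fm$, then $\wh A/\fp\wh A$ is
reduced and equidimensional of dimension $\dim A/\fp$. Hence $D(\wh M)=0$
and $D(\wh M/\wh L_{0})=0$. So $L=\wh L_{0}$, and this module is
admissible. Condition $(iv)$ is then equivalent to the extension of the
inclusion $\wh N\to\wh L_{0}$ to $\wh M$, for every $\fm$. This means
that the class of the inclusion in the cokernel of
$\Hom(M,L_{0})\to\Hom(N,L_{0})$ vanishes in every completion, that is,
that it is zero. \fin

\noindent{\em Proof of Theorem \ref{T2}}. By Theorem \ref{T1} we may
assume that $A$ is complete local. Put $H=H(A)$ and $C=C(A)$. If
$\dim A/\fb\leq 1$ or $\fb$ has finite length, then $(v)$ holds with
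$M'=A/H$ or $M'=0$, respectively.

Suppose now that $s(\fb,A)<\infty$, that $\dim A/\fb\geq 2$, and that
$\fb$ does not have finite length. Then $L\subseteq\fm$, and some
$w\in\fb$ has a prime annihilator $\fp\neq\fm$. Fix $j\geq 1$. We claim
that there are $v\in\fm^{j}$ and a $C$-regular $g\in(w,v)$ with
\[
(w,v)^{2}C=g(w,v)C .
\]
If $w^{2}C=0$, take for $g=v$ any $C$-regular element of $\fm^{j}$.
Otherwise $w\notin\fp$ and $0\neq wD(A)\subseteq Aw\cap D(A)$. Since
$Aw\cong A/\fp$, this forces $\dim A/\fp=1$. So $wA+\fm^{j}\fp$ is
$\fm$-primary, and $g=w+v$ is $C$-regular for some $v\in\fm^{j}\fp$. As
$wv=0$, we get $(w,v)^{2}=(w^{2},v^{2})=g(w,v)$. This proves the claim.

Choose $i\geq j$ with $\fm^{i}\subseteq gA+\Ann C$. The $\fm$-primary
ideal $J=(w,v)+\fm^{i}$ has the same image as $(w,v)$ in $A/\Ann C$, so
it is stable on $C=D(L/H)$. Corollary \ref{pure}, applied to $L\to L/H$,
gives
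\[
w\in J\cap\fb\subseteq JL+H\subseteq\fm w+\fm^{j}+H .
\]
Hence $w\in\fm^{j}+H$ for all $j$, and so $w\in H$. This contradicts
$\fp\neq\fm$. \fin

The ideals of Theorem \ref{T3} are built on the relation
$x^{n}T_{1}^{n}\equiv y^{n}T_{2}^{n}$ modulo $xT_{1}-yT_{2}$. Its use was
suggested by Soublin's example of a coherent ring with a non-coherent
polynomial ring \cite{so}.

\medskip

\noindent{\em Proof of Theorem \ref{T3}}. Put $f=y^{n+1}$,
$g=xy^{n}+x^{n}z$ and $I=(f,g)$. Since $xf-yg=-x^{n}yz$, the element
\[
F=(xf-yg)f^{n-1}+zg^{n}=z\,(g^{n}-x^{n}y^{n^{2}})
\]
is a nonzero form of degree $n(n+1)+1$ in $I^{n}\cap N$. To see that
$F\notin I(I^{n-1}\cap N)$, it suffices to show that $I^{n-1}\cap N$
contains no nonzero form $G$ of degree $(n-1)(n+1)+1$.

Give $x,y,z$ the weights $1,0,1-n$. Then $f$ and $g$ are homogeneous of
weights $0$ and $1$, so we may assume that $G$ is homogeneous of some
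weight $i$. Now $G$ is a $k$-linear combination of the elements
\[
xf^{n-1-j}g^{j},\qquad yf^{n-1-j}g^{j},\qquad zf^{n-1-j}g^{j}\qquad
(0\leq j\leq n-1),
\]
whose weights are $j+1$, $j$ and $j+1-n$. Recall that $z^{2}$ divides
$G$, and note that $z$ divides neither $f$ nor $g$.
\begin{itemize}
\item If $i<0$ or $i=n$, then $G$ is a scalar multiple of one of the
listed elements. None of them is divisible by $z^{2}$, so $G=0$.
\item If $i=0$, then $G=\alpha yf^{n-1}+\beta zg^{n-1}$. Divisibility by
$z$ gives $\alpha=0$, and then $\beta=0$.
\item If $1\leq i\leq n-1$, then
$G=f^{n-1-i}g^{i-1}(\alpha xf+\beta yg)$. The last factor is divisible by
$z^{2}$ and has degree at most one in $z$, so it is zero.
\end{itemize}
This proves the first assertion. By \cite[Theorem 2]{pv}, the equality
$I^{m}\cap N=I(I^{m-1}\cap N)$ holds for all $m>{\rm rt}(I;A/N)$. Hence
${\rm rt}(I;A/N)\geq n$. \fin

\end{document}
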